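# Closed-form recognition criteria for all simple singularities of surfaces in 3-space and their cuspidal analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saji gave criteria for the $S_1^\pm$ and cuspidal $S_k^\pm$ singularities that do not require normalising the germ. Saji and Shimada added $S_2$, $B_2^\pm$ and $H_2$. We give such criteria, with signs, for Mond's entire list $S_k^\pm,B_k^\pm,C_k^\pm,F_4,H_k$, for the cuspidal versions of every order of $S_k^\pm,B_k^\pm,C_k^\pm,F_4$, and for the unimodal family $P_3(c)$, including its modulus. The criteria for germs of multiplicity two come from one formula, valid in all dimensions.

## 1. Introduction

Germs are $C^\infty$, and $\cong$ denotes $\mathcal A$-equivalence. Mond [10] proved that the simple singular germs $(\mathbb R^2,0)\to(\mathbb R^3,0)$ are the cross cap $S_0$ and $S_k^\pm,B_k^\pm,C_k^\pm,F_4,H_k$. Saji [13] posed the problem of recognising singularities directly from the derivatives of a germ, without first changing coordinates to normalise it.

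### Previous results

- Saji [13] solved this problem for $S_1^\pm$ and for the cuspidal $S_k^\pm$ singularities $(x,y^2,y^3(x^{k+1}\pm y^2))$.
- Saji and Shimada [14] solved it for $S_2,B_2^\pm,H_2$, that is, up to codimension two. They use vector fields adapted to order three or four, constructed separately for each type.
- Criteria are known for the cuspidal edge [7], the cuspidal cross cap [1] and the $5/2$-cuspidal edge [4]. See [6] for further frontal singularities and [9] for curves. The cuspidal $B_k,C_k,F_4$ were introduced in [11]. I know of no criteria for them.
- For germs *already in a normal form*, there are Mond's criterion [10, Theorem 4.1.1] and the coefficient conditions of Fukui and Hasegawa [2] for $S_k,B_k,C_k,F_4$. Hasegawa [3] gives a condition for belonging to the family $H_k$ and an explicit condition for $H_2$.

### What is new

We give necessary and sufficient criteria, without normalisation, for:

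1. every simple germ $(\mathbb R^2,0)\to(\mathbb R^3,0)$, for all $k$ and with signs (Theorems B and C);
2. the cuspidal $S_k^\pm,B_k^\pm,C_k^\pm,F_4$ of every cuspidal order (Theorem B), of which both main theorems of [13] are cases of a single row;
3. $P_3(c)$, with a formula for $c$ (Theorem D), which completes the list of germs occurring in generic projections of surfaces in $\mathbb R^4$ (see [12]);
4. the germs $(x,y^2,y^{2m+1}(y^2+h(x)))$ in any dimension, for an arbitrary singular function $h$ (Theorem A).

Theorem A also reduces the recognition of multiplicity-two germs, in any dimension and codimension, to that of an explicitly given map on a half-space. One explicit null vector field serves for all types and all $k$.

The reduction of fold maps to boundary singularities and the use of triple points to distinguish the $H_k$ are Mond's ideas. We make them explicit using Lagrange inversion and iterated Jacobians in the style of Morin and Boardman.

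Apart from textbook tools, the proofs use two results of [10]:

**(M1)** $H_k=(x,y^3,xy+y^{3k-1})$, $k\ge2$, is $(3k-1)$-determined.

**(M2)** $P_3(c)=(x,xy+y^3,xy^2+cy^4)$ is $4$-determined for $c\notin\{0,\frac12,1,\frac32\}$.

## 2. Statements

Let $f:(\mathbb R^n,0)\to(\mathbb R^{n+r},0)$, $r\ge1$, have corank one, and let $z$ be arbitrary source coordinates. Order the components so that $f=(u,g)$, where $u=(f_1,\dots,f_{n-1})$ is a submersion. Let $\eta$ be any vector field with
$$\eta(0)\neq0,\qquad \eta u\equiv0 .$$
For example, take $\eta h=\det\partial(u,h)/\partial z$.

The least $i$ with $\eta^if(0)\ne0$ is the dimension of the local algebra of $f$. It is therefore an $\mathcal A$-invariant, called the *multiplicity*. Write $g=(v,w)$, where $v$ is a component with $\eta^iv(0)\ne0$ for this $i$, and $w$ takes values in $\mathbb R^r$.

### 2.1. Multiplicity two

Here $\Sigma=\{\eta v=0\}$ is a smooth hypersurface transverse to $\eta$. Put $\ell_i=\eta^{i+2}v/\eta^2v$, and define $P_j:\Sigma\to\mathbb R^r$ by
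$$
P_j=\frac1{2j+1}\,[t^{2j}]\left\{\Big(1+\sum_{i\ge1}\frac{2\ell_i\,t^i}{(i+2)!}\Big)^{-j-\frac12}\ \sum_{i\ge0}\frac{\eta^{i+1}w}{i!}\,t^i\right\},\tag{1}
$$
where $[t^{2j}]$ denotes the coefficient of $t^{2j}$. Thus
$$
\begin{aligned}
P_0={}&\eta w,\\
3!\,P_1={}&\eta^3w-\ell_1\eta^2w+\tfrac1{12}(5\ell_1^2-3\ell_2)\,\eta w,\\
5!\,P_2={}&\eta^5w-\tfrac{10}3\ell_1\eta^4w+\tfrac56(7\ell_1^2-3\ell_2)\,\eta^3w+\big(\tfrac{35}6(\ell_1\ell_2-\ell_1^3)-\ell_3\big)\eta^2w\\
&+\tfrac1{144}(385\ell_1^4-630\ell_1^2\ell_2+105\ell_2^2+168\ell_1\ell_3-24\ell_4)\,\eta w .
\end{aligned}
$$

For a germ $p(x,Y)$ at $0\in\mathbb R^{n-1}\times\mathbb R$ with values in $\mathbb R^r$, put
$$F_p(x,y)=(x,\ y^2,\ y\,p(x,y^2)).$$
Write $p\sim q$ if
$$p(x,Y)=M(x,Y)\,q\big(\chi(x,Y),\,Y\rho(x,Y)\big)\quad\text{for }Y\ge0,\tag{2}$$
where $(\chi,Y\rho)$ is a diffeomorphism germ fixing $0$, $\rho(0)>0$, and $M$ is an invertible matrix of smooth germs. Call $q$ *$N$-determined* if every germ with the same $N$-jet is $\sim q$. We identify $\Sigma$ with $\mathbb R^{n-1}$ by any chart; the choice does not affect $\sim$.

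Fix $m\geq0$, the *cuspidal order*. Put $Q_j=P_{m+j}$, and consider the condition
$$(Z_m)\qquad P_0,\dots,P_{m-1}\ \text{vanish identically on }\Sigma .$$
The condition $(Z_0)$ is empty. For surfaces in $\mathbb R^3$, $(Z_1)$ says that $f$ is a frontal (see §6).

**Theorem A.** *Let $f$ have multiplicity two.*

1. *$f\cong F_p$ for a smooth $p$ whose Taylor expansion in $Y$ along $Y=0$ is $\sum_jP_jY^j$.*
2. *Let $q$ be $N$-determined, with $q(0)=0$ if $m=0$. Then $f\cong(x,y^2,y^{2m+1}q(x,y^2))$ if and only if $(Z_m)$ holds and $\sum_{j\le N}Q_jY^j\sim q$.*
3. *Let $r=1$, and let $h(x)$ be any smooth germ with $h(0)=0$ and $dh(0)=0$. Then $f\cong(x,y^2,y^{2m+1}(y^2+h(x)))$ if and only if $(Z_m)$ holds, $Q_1(0)\ne0$, and $Q_0/Q_1=\kappa\cdot(h\circ\chi)$ for a positive function $\kappa$ and a diffeomorphism germ $\chi$.*

Now let $n=2$ and $r=1$. Let $\xi$ be any nonvanishing vector field tangent to the curve $\Sigma$, for example $\xi h=\det\partial(\eta v,h)/\partial z$. Let $\operatorname{ord}Q$ be the least $i$ with $\xi^iQ(0)\neq0$. When $\operatorname{ord}Q_0=2$, define, using formal series in $Y$,
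$$
\mathcal Q=\sum_jQ_jY^j,\qquad D=\partial_Y-\frac{\xi\partial_Y\mathcal Q}{\xi^2\mathcal Q}\,\xi,\qquad\beta_i=(D^i\mathcal Q)(0).
$$
With $s=-\xi Q_1/\xi^2Q_0$ and everything evaluated at $0$, the first values are
$$\beta_1=Q_1,\qquad \beta_2=2Q_2+s\,\xi Q_1,\qquad\beta_3=6Q_3+6s\,\xi Q_2+3s^2\xi^2Q_1+s^3\xi^3Q_0 .$$

**Theorem B.** *Let $f:(\mathbb R^2,0)\to(\mathbb R^3,0)$ have corank one, let $m\geq 0$, and let $q$ be an entry of the table. Then*
$$f\cong(x,\ y^2,\ y^{2m+1}q(x,y^2))$$
*if and only if $f$ has multiplicity two, $(Z_m)$ holds, and the conditions in the row of $q$ hold.*

| Type | $q(x,Y)$ | Conditions | $\pm$ is the sign at $0$ of |
|---|---|---|---|
| edge ($m\ge1$) | $1$ | $\operatorname{ord}Q_0=0$ | |
| $S_0$ | $x$ | $\operatorname{ord}Q_0=1$ | |
| $S_k^\pm$, $k\ge1$ | $x^{k+1}\pm Y$ | $\operatorname{ord}Q_0=k+1,\ \operatorname{ord}Q_1=0$ | $\xi^{k+1}Q_0\cdot Q_1$ ($k$ odd) |
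| $B_k^\pm$, $k\ge2$ | $x^2\pm Y^k$ | $\operatorname{ord}Q_0=2,\ \beta_1=\dots=\beta_{k-1}=0\ne\beta_k$ | $\xi^2Q_0\cdot\beta_k$ |
| $C_k^\pm$, $k\ge3$ | $xY\pm x^k$ | $\operatorname{ord}Q_0=k,\ \operatorname{ord}Q_1=1$ | $\xi^kQ_0\cdot\xi Q_1$ ($k$ odd) |
| $F_4$ | $x^3+Y^2$ | $\operatorname{ord}Q_0=3,\ \operatorname{ord}Q_1\ge2,\ \operatorname{ord}Q_2=0$ | |

For even $k$, the two signs of $S_k$ give equivalent germs, as do the two signs of $C_k$.

### 2.2. Multiplicity three

Let $n=2$ and $r=1$, and now let $\xi$ be any vector field independent of $\eta$. Introduce variables $a,b$ and polynomials
$$h_0=1,\quad h_1=0,\quad h_2=a,\quad h_j=ah_{j-2}+bh_{j-3}.$$
For a function $G$ on the source, define
$$R_1G=\sum_{j\ge0}h_j\frac{\eta^{j+1}G}{(j+1)!},\qquad R_2G=\sum_{j\ge0}h_j\frac{\eta^{j+2}G}{(j+2)!}\qquad\text{in }\mathbb R[[z,a,b]].$$
For $K\in\mathbb R[[z,a,b]]$, let $\Theta K$ be the determinant of the derivatives of $(R_1v,R_1w,R_2v,K)$ along $(\xi,\eta,\partial_a,\partial_b)$. Put
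$$\tau_i=(\Theta^iR_2w)(0).$$
Since $h_j$ has order at least $j/3$, only the terms with $j\le3i$ contribute to $\tau_i$.

**Theorem C.** *Let $k\ge2$. A corank-one germ $f$ is $\cong H_k$ if and only if*
$$\eta^2f(0)=0,\qquad\det(\xi f,\xi\eta f,\eta^3f)(0)\ne0,\qquad\tau_1=\dots=\tau_{k-2}=0\neq\tau_{k-1}.$$

**Theorem D.** *Let $c\notin\{0,\frac12,1,\frac32\}$. A corank-one germ $f$ is $\cong P_3(c)$ if and only if, at $0$, we have $\eta^2f=0$, $\ \eta^3f=\kappa\,\xi\eta f$ for some $\kappa\ne0$, $\ \det(\xi f,\xi\eta f,\xi\eta^2f)\ne0$, and*
$$c=\frac{\det(\xi f,\xi\eta f,\eta^4f)}{2\kappa\,\det(\xi f,\xi\eta f,\xi\eta^2f)} .$$

## 3. Proof of Theorem A

### Part 1

The kernel of $du$ is spanned by $\eta$, so $u|_\Sigma$ is a chart. Flowing from $\Sigma$ along $\eta$ gives coordinates $(x,t)$ with $u=x$, $\eta=\partial_t$ and $\Sigma=\{t=0\}$. By Taylor's theorem,
$$v=v_0(x)+d(x)\,t^2V(x,t),\qquad d=\tfrac12\eta^2v|_\Sigma\ne0,$$
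where $V$ is smooth and has Taylor expansion $1+\sum_{i\geq1}2\ell_it^i/(i+2)!$ in $t$.

Put $y=tV^{1/2}$. By Whitney's theorem on even functions, $w=e(x,y^2)+y\,p(x,y^2)$ with $e$ and $p$ smooth. The target diffeomorphism
$$(X,Y,Z)\mapsto\big(X,\ v_0(X)+d(X)Y,\ Z+e(X,Y)\big)$$
carries $F_p$ to $f$.

Fix $x$. The coefficient of $Y^j$ in $p$ is the coefficient of $y^{2j+1}$ in $w$. Formal residues do not depend on the coordinate, so this coefficient equals
$$\frac1{2j+1}\operatorname{Res}\frac{dw}{y^{2j+1}}=\frac1{2j+1}\operatorname{Res}\frac{V^{-j-1/2}\,\partial_tw\;dt}{t^{2j+1}}=P_j .$$
This proves part 1. Note that $p(0)=\eta w(0)=0$.

### Equivalence of fold maps

The next lemma is due to Mond [10] for surfaces; see also [5] for higher dimensions. We include a proof in the generality we need.

**Lemma 1.** *If $p(0)=q(0)=0$, then $F_p\cong F_q$ if and only if $p\sim q$.*

*Proof.* Given (2), put $\sigma=\sqrt\rho$ and
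$$\varphi(x,y)=\big(\chi(x,y^2),\,y\sigma(x,y^2)\big),\qquad\Phi(X,Y,Z)=(\chi,\ Y\rho,\ \sigma M^{-1}Z).$$
Then $F_q\circ\varphi=\Phi\circ F_p$.

Conversely, suppose $F_q\circ\varphi=\Phi\circ F_p$. Write $\varphi=(\alpha,\gamma)$ with $\gamma$ scalar. Let $h^+$ and $h^-$ denote the even and odd parts in $y$ of a germ $h$. Let $\mathfrak m$ be the maximal ideal of the ring of smooth germs in $(x,y)$, and let $I\subset\mathfrak m$ be generated by the components of $p(x,y^2)$. Hadamard's lemma gives
$$(H\circ F_p)^-\in yI\quad\text{for every smooth }H.\tag{3}$$

By (3), $\alpha^-\in yI$. Hence $\partial_y\alpha(0)=0$, so $\partial_y\gamma(0)\neq0$ and $\gamma^-$ is $y$ times a unit. Also $2\gamma^+\gamma^-=(\gamma^2)^-\in yI$, so $\gamma^+\in I$.

Put $G=q(\alpha,\gamma^2)$. Both $G$ and $\gamma G$ are smooth functions of $F_p$. By (3), the components of $G^-$ and of $\gamma^-G^++\gamma^+G^-$ lie in $yI$. Hence the components of $G^+$, and so those of $G$, lie in $I$. Applying the same argument to $\varphi^{-1}$ and $\Phi^{-1}$ gives the reverse inclusion, so the components of $G$ generate $I$.

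The map $(\alpha^+,\gamma^-)$ is a diffeomorphism germ, because its differential is the block-diagonal part of the block-triangular matrix $d\varphi_0$. Both $\alpha-\alpha^+$ and $\gamma^2-(\gamma^-)^2=\gamma^+(\gamma^++2\gamma^-)$ lie in $\mathfrak mI$. Therefore
$$\tilde G:=q\big(\alpha^+,(\gamma^-)^2\big)\equiv G\pmod{\mathfrak mI}.$$
By Nakayama's lemma, the components of $\tilde G$ generate $I$.

Two $r$-tuples generating the same ideal of a local ring differ by an invertible matrix. So $p(x,y^2)=M\tilde G$ with $M$ invertible. Taking even parts, we may assume $M$ is even. By Whitney's theorem, $\alpha^+=\chi(x,y^2)$, $\gamma^-=y\sigma(x,y^2)$, and $M$ is a smooth function of $(x,y^2)$. This gives (2) with $\rho=\sigma^2$. ∎

### Parts 2 and 3

Take $p$ as in part 1. Condition $(Z_m)$ says that $p=Y^m\tilde q$ with $\tilde q$ smooth. In that case $\tilde q$ has expansion $\sum Q_jY^j$. By (2), $p\sim Y^mq$ holds exactly when $(Z_m)$ holds and $\tilde q\sim q$. Lemma 1 therefore gives
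$$f\cong F_{Y^mq}\iff(Z_m)\ \text{ and }\ \tilde q\sim q.\tag{4}$$

Part 2 follows, because $\tilde q$ and $\sum_{j\le N}Q_jY^j$ have the same $N$-jet and $N$-determinacy is preserved by $\sim$.

For part 3, suppose first that $\tilde q=M\cdot(Y\rho+h\circ\chi)$ on $Y\geq 0$. Then $Q_0=(M\cdot h\circ\chi)|_{Y=0}$ and $Q_1(0)=M(0)\rho(0)$. This gives the stated conditions.

Conversely, assume those conditions. Write $\tilde q=Q_0+YS$, so that $S(x,0)=Q_1$. Then
$$\frac{\tilde q}{\kappa Q_1}=h\circ\chi+Y\frac{S}{\kappa Q_1},$$
and $S/(\kappa Q_1)$ is positive at $0$. Hence $\tilde q\sim h+Y$. ∎

## 4. Proof of Theorem B

Choose the coordinate $x$ on $\Sigma$ so that $\xi=\partial_x$. By (4), it suffices to prove the following: a smooth function $q(x,Y)$ with expansion $\sum Q_j(x)Y^j$ is $\sim$ to a model in the table exactly when it satisfies the conditions in that row.

### The row $B_k$

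Under (2), $Q_0$ changes by a unit and a reparametrisation, so $\operatorname{ord}Q_0$ is invariant. Suppose it equals $2$. The Morse lemma with parameter gives a coordinate $x'(x,Y)$ with
$$q=\varepsilon x'^2+c(Y),\qquad\varepsilon=\operatorname{sgn}Q_0''(0),$$
where $c$ is the restriction of $q$ to the curve $q_x=0$. The field $D$ satisfies $Dq_x=0$ and $DY=1$. Hence $\beta_i=c^{(i)}(0)$.

The ideal $(q,q_x,Yq_Y)\subset\mathbb R[[x,Y]]$ is generated by $q$ and its derivatives along the fields tangent to $Y=0$. Its codimension is therefore invariant under $\sim$. In the coordinates $(x',Y)$ this codimension is seen to be $\operatorname{ord}c$. So $q\sim x^2\pm Y^k$ forces $\operatorname{ord}c=k$.

Conversely, if $\operatorname{ord}c=k$, multiplying $Y$ by a positive unit gives $q\sim x^2\pm Y^k$, with the sign of $\varepsilon\beta_k$. The two signs are inequivalent, since only one of the two functions changes sign on $Y\ge0$.

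### Necessity in the other rows

The models satisfy their conditions, so it suffices to check invariance. Let $\hat q=M\cdot q(\chi,Y\rho)$, and denote restriction of $M,\chi,\rho$ to $Y=0$ by a subscript $0$. Then
$$\hat Q_0=M_0\,(Q_0\circ\chi_0),\qquad\hat Q_1\equiv M_0\rho_0\,(Q_1\circ\chi_0)\mod(Q_0\circ\chi_0,\ Q_0'\circ\chi_0).$$
This shows that the order conditions for the edge, $S_0$, $S_k$ and $C_k$ are invariant. For both $S_k$ and $C_k$, the product in the last column is multiplied by $M(0)^2\rho(0)\chi_0'(0)^{k+1}$. This factor is positive for odd $k$.

The $F_4$ conditions say that $\operatorname{ord}Q_0=3$ and that the $2$-jet of $q$ is a nonzero multiple of $Y^2$. This is also invariant.

### Sufficiency in the other rows

It is enough to reach the model with some sign. For odd $k$, invariance then identifies the sign. For even $k$, replacing $q(x,Y)$ by $-q(-x,Y)$ exchanges the two signs.

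*Edge and $S_0$.* In the first case $q$ is a unit. In the second, $q$ can be taken as the coordinate $x$.

*$S_k$.* Write $q=Q_0(x)+Y\rho$. After replacing $q$ by $-q$ if necessary, $\rho(0)>0$. Take $Y\rho$ as the new $Y$, and reparametrise $x$ so that $Q_0=\pm x^{k+1}$.

*$C_k$.* The $2$-jet of $q$ is $Y(\lambda x+\mu Y)$ with $\lambda\ne0$. By the Morse lemma, $q=G_1G_2$ with $dG_1(0)=\lambda\,dx+\mu\,dY$ and $dG_2(0)=dY$. Take $G_1$ as the new $x$. Then $G_2=G_2(x,0)+Y\rho$, where $\rho(0)=1$ and $G_2(x,0)$ has order $k-1$. Take $Y\rho$ as the new $Y$ and reparametrise $x$. Then $q$ is a unit times $x(Y\pm x^{k-1})$.

*$F_4$.* The Malgrange preparation theorem and a translation of $x$ depending on $Y$ give $q\sim x^3+a_1(Y)x+a_0(Y)$. The $2$-jet is still a nonzero multiple of $Y^2$. Hence $a_1x+a_0$ is $Y^2$ times a unit, and $q\sim x^3\pm Y^2\sim x^3+Y^2$. ∎

## 5. Proofs of Theorems C and D

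Both the models and the stated conditions force multiplicity three, so we assume it throughout. In the proofs we use coordinates $(x,y)$ with $u=x$ and $\eta=\partial_y$.

### 5.1. The low-order conditions

**Lemma 2.** *The condition $\det(\xi f,\xi\eta f,\eta^3f)(0)\ne0$ is $\mathcal A$-invariant and independent of all choices. So are the conditions of Theorem D, including the value of $c$.*

*Proof.* Give $x$ weight $2$ and $y$ weight $1$. After subtracting $g(u,0)$ from $g$,
$$g=Axy+By^3+Cxy^2+Ey^4+(\text{weight}\ge5),\qquad A,B,C,E\in\mathbb R^2,\quad B\ne0.\tag{5}$$
Write $\xi(0)=s\partial_x+s'\partial_y$, with $s\neq0$. At $0$ we have
$$\xi\eta g=sA,\quad\eta^3g=6B,\quad\xi\eta^2g=2sC+6s'B,\quad\eta^4g=24E .$$
So the first condition says that $A$ and $B$ are independent. The conditions of Theorem D say that
$$B=\kappa_0A,\qquad C\notin\mathbb RA,\qquad E\equiv c\,\kappa_0C\pmod{\mathbb RA}\tag{6}$$
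for some $\kappa_0$.

Let $(x',g')$ be an equivalent germ, written in the form (5) in its own coordinates $(x',y')$. Since $x'$ and $g'$ are functions of $(x,g)$, and neither $g$ nor $g'$ has a linear part,
$$x'=\mu x+(\text{weight}\ge3),\qquad y'=\nu y+(\text{weight}\ge2),\qquad g'=Lg+Kx^2+(\text{weight}\ge5),$$
with $\mu\nu\ne0$, $L\in GL_2(\mathbb R)$ and $K\in\mathbb R^2$.

Comparing terms of weight $3$ gives $\mu\nu A'=LA$ and $\nu^3B'=LB$. This proves the first assertion. It also shows that $B=\kappa_0A$ implies $B'=\kappa_0'A'$, with $\kappa_0'=\kappa_0\mu/\nu^2$. In that case, comparing terms of weight $4$ modulo $\mathbb RA'$ gives $\mu\nu^2C'\equiv LC$ and $\nu^4E'\equiv LE$. So (6) is preserved, with the same $c$. ∎

### 5.2. The triple-point algebra

Put
$$T(f)=\mathbb R[[z,a,b]]/(R_1v,\,R_1w,\,R_2v,\,R_2w).$$

**Lemma 3.** *Up to isomorphism, $T(f)$ is independent of all choices and invariant under formal $\mathcal A$-equivalence.*

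*Proof.* We use the standard Hilbert-scheme description of multiple points. Let $\Lambda$ be a finite-dimensional local $\mathbb R$-algebra with residue field $\mathbb R$ and maximal ideal $\mathfrak n$. Let $\mathcal H_f(\Lambda)$ be the set of ideals $J\subset\Lambda[[z]]$ such that

- $\Lambda[[z]]/J$ is free of rank $3$ over $\Lambda$, and
- each component of $f$ is congruent modulo $J$ to an element of $\mathfrak n$.

A formal target change leaves this set unchanged. A formal source change transports it bijectively, naturally in $\Lambda$.

We compute it in the coordinates $(x,y)$. Such an ideal contains $x-x_0$ for a unique $x_0\in\mathfrak n$. Its quotient reduces modulo $\mathfrak n$ to $\mathbb R[[y]]/(y^3)$, so it has basis $1,y,y^2$ by Nakayama's lemma. Hence
$$J=(x-x_0,\ t^3-at-b),\qquad t=y-y_0,$$
for unique $x_0,y_0,a,b\in\mathfrak n$. Conversely, every ideal of this form has a free quotient of rank $3$.

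Set $h_j=0$ for $j<0$. By induction,
$$t^j\equiv\text{const}+h_{j-1}t+h_{j-2}t^2\pmod{t^3-at-b}.$$
Taylor's formula therefore gives
$$g\equiv\text{const}+(R_1g)(x_0,y_0,a,b)\,t+(R_2g)(x_0,y_0,a,b)\,t^2\pmod J .$$
So $J\in\mathcal H_f(\Lambda)$ exactly when $R_1g$ and $R_2g$ vanish at $(x_0,y_0,a,b)$. That is, $\mathcal H_f(\Lambda)=\operatorname{Hom}(T(f),\Lambda)$, naturally in $\Lambda$. A complete Noetherian local algebra is determined by this functor. ∎

Consider $(x,y^3,xy+\varepsilon y^{3k-1})$. Here $R_2v=3y$ and $R_1v=3y^2+a$. Modulo $y$ and $a$, we have $R_1w=x$ and $R_2w=\varepsilon b^{k-1}$. Writing $H_\infty=(x,y^3,xy)$, we obtain
$$\dim T(H_k)=k-1,\qquad\dim T(H_\infty)=\infty.\tag{7}$$

The next lemma is essentially in [10]. We deduce it from (M1).

**Lemma 4.** *If $A$ and $B$ in (5) are independent, then either $f\cong H_k$ for some $k\ge2$, or $f$ is formally equivalent to $H_\infty$.*

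*Proof.* Let $O(d)$ denote terms of ordinary degree at least $d$. A linear target change gives
$$f=\big(x,\ y^3+c_1xy^2+c_2x^2y+O(4),\ xy+O(3)\big).$$
Replace $y$ by $y-c_1x/3$. Then subtract a multiple of $u^2$ from $w$, and multiples of $uw$ and $u^3$ from $v$. This gives the case $e=1$ of
$$f=\big(x,\ y^3+V+O(e+4),\ xy+W+O(e+3)\big),\tag{8}$$
where $V$ and $W$ are homogeneous of degrees $e+3$ and $e+2$.

Let $\mathcal S=\mathbb R[x,xy,y^3]$. Take $\phi\in\mathcal S$ and $\psi\in\mathbb R[x,y]$, both homogeneous of degree $e+1$. The substitution $(x+\phi,y+\psi)$ replaces $(0,V,W)$ by
$$(\phi,\ \ V+3y^2\psi,\ \ W+y\phi+x\psi).$$
Elements of $\mathcal S$ can be removed from these three entries by subtracting polynomials in the components of $f$. This target change has unipotent linear part and otherwise alters only higher terms. The first component becomes $x+O(e+2)$. Restoring it to $x$ by a source change again alters only higher terms.

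Since $x^d$ and $x^{d-1}y$ lie in $\mathcal S$ for $d\geq2$, we can choose $\psi$ so that $V+3y^2\psi\in\mathcal S$. The monomials outside $\mathcal S$ are $y^{3l+1}$, $xy^{3l+2}$ and $y^{3l+2}$. The first two kinds lie in $y\mathcal S$, so a choice of $\phi$ removes them from the third entry. We thus reach $V=0$ and $W=\varepsilon y^{e+2}$, where $\varepsilon=0$ unless $e+2=3k-1$ for some $k$.

If $\varepsilon\ne0$, rescaling $x$ and the target coordinates makes the $(3k-1)$-jet equal to $H_k$, and (M1) applies. If $\varepsilon=0$, we have (8) for $e+1$. If the process never stops, the coordinate changes converge formally and carry $f$ to $H_\infty$. ∎

**Proof of Theorem C.** By Lemma 2, the determinant condition is necessary, so assume it. By Lemmas 3 and 4 and (7), $f\cong H_k$ if and only if $\dim T(f)=k-1$.

At $0$, the derivatives of $(R_1g,R_2g)$ along $(\xi,\eta,\partial_a,\partial_b)$ form the $4\times4$ matrix
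$$
\begin{pmatrix}\xi\eta g&0&\eta^3g/6&\eta^4g/24\\ \xi\eta^2g/2&\eta^3g/2&\eta^4g/24&\eta^5g/120\end{pmatrix}.\tag{9}
$$
The vectors $\xi\eta g$ and $\eta^3g$ are independent, and $\eta^3v\ne0$. So the first three rows are independent, and
$$\mathbb R[[z,a,b]]/(R_1v,R_1w,R_2v)\simeq\mathbb R[[s]].$$
The derivation $\Theta$ annihilates $R_1v,R_1w,R_2v$ and does not vanish at $0$. It therefore induces a unit times $d/ds$ on this quotient. Hence $\dim T(f)$, which is the order of $R_2w$ in $s$, is the least $i$ with $\tau_i\neq0$. ∎

### 5.3. Proof of Theorem D

The germ $P_3(c)$ satisfies (6), so necessity follows from Lemma 2.

Conversely, assume (6), and use the weights of Lemma 2. Rescaling $x$ and making a linear target change gives
$$f=(x,\ v_0+V+\cdots,\ w_0+W+\cdots),\qquad v_0=xy+y^3,\quad w_0=xy^2+cy^4 .$$
Here $V$ and $W$ have weights $4$ and $5$, and the dots denote higher weights.

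Let $\theta=\phi\partial_x+\psi\partial_y$, where $\phi$ is a constant multiple of $v_0$ and $\psi$ has weight $2$. The substitution $(x+\phi,y+\psi)$ adds $(\phi,\theta v_0,\theta w_0)$ to $(0,V,W)$. As in Lemma 4, a target change removes multiples of $v_0$ from the first entry, of $x^2$ and $w_0$ from the second, and of $xv_0$ from the third. The first component can then be restored to $x$ without affecting these weights.

The polynomials $x^2$, $x\,\partial_yv_0$ and $y^2\partial_yv_0$ span the space of weight $4$. So we can arrange $V=0$. Next consider
$$\theta_1=9v_0\,\partial_x-(2x+3y^2)\,\partial_y,\qquad\theta_2=\big((c-3)x-3cy^2\big)\partial_y .$$
They satisfy $\theta_1v_0=-2x^2$ and $\theta_2v_0=(c-3)x^2-9w_0$, so they can be used while keeping $V=0$. Modulo $xv_0$ and $y^5$, the space of weight $5$ is spanned by $xy^3$, and
$$\theta_1w_0\equiv(7-8c)\,xy^3,\qquad\theta_2w_0\equiv(4c^2-20c+6)\,xy^3 .$$
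These two coefficients have no common zero. So we can also make $W$ a multiple of $y^5$.

The only unwanted monomials of degree at most $4$ are now $x^2y$ and $xy^3$ in $v$, and $x^3,x^4,x^2y^2,x^3y$ in both $v$ and $w$. Remove $x^2y$ by subtracting a multiple of $uv$. Remove $xy^3$ by a substitution $y\mapsto y+sy^3$, which changes nothing else in the $4$-jet. Remove the rest using $uw$, $u^2v$, $u^3$ and $u^4$. The $4$-jet is then $P_3(c)$, and (M2) applies. ∎

## 6. Comparison with earlier criteria, and an application

**Frontals.** For a surface of multiplicity two in $\mathbb R^3$, condition $(Z_1)$ is equivalent to being a frontal. It suffices to check this for $F_p$, where $\partial_yF_p=(0,2y,p+2y^2p_Y)$.

If $p(x,0)\equiv0$, then $\partial_xF_p\times(\partial_yF_p/y)$ is a nonvanishing normal field. Conversely, a nonvanishing normal field $\nu$ satisfies $\nu_1(0)=0$ and
$$2y\nu_2+(p+2y^2p_Y)\nu_3=0.$$
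Differentiating in $y$ at $0$ gives $\nu_2(0)=0$, so $\nu_3(0)\ne0$. Setting $y=0$ then gives $p(x,0)\equiv0$.

**Saji's theorems.** The two main theorems of [13] treat the row $S_k$ of Theorem B, with $(m,k)=(0,1)$ and with $m=1$. When $P_0(0)=P_1(0)=0$, formula (1) gives, at $0$,
$$360\;\xi u\cdot\eta^2v\cdot P_2=\det\big(\xi f,\ \eta^2f,\ 3\eta^5f-10\ell_1\eta^4f\big).$$
This is the determinant in Saji's condition (b).

**Codimension two.** For $m=0$ and $f=(x,y^2,w)$, we have at $0$
$$180\,\beta_2\,\xi^2Q_0=3w_{xxy}w_{yyyyy}-5w_{xyyy}^2 .$$
This agrees with the $B_2$ expression of [14]. The number $\tau_1$ is the determinant of (9). In Hasegawa's normal form it equals $-1/5760$ times the six-term polynomial that characterises $H_2$ in [3].

**Ruled surfaces.** Singularities of ruled surfaces are treated up to codimension two in [14]. Our formulas handle all $k$ at once. Consider
$$f(s,t)=\big(s,\ a(t)+st,\ b(t)+s\,c(t)\big),$$
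singular at the origin, with $a''(0)\ne0$. Take $\eta=\partial_t$, so that $\Sigma=\{s=-a'(t)\}$ and $\ell_i=a^{(i+2)}/a''$. Put $\mu=b'-a'c'$. On $\Sigma$,
$$\eta w=\mu,\qquad\eta^2w=\mu'+a''c',\qquad\eta^3w=\mu''+a'''c'+2a''c''.$$
Hence
$$P_0=\mu,\qquad 6P_1=2a''c''+\mu''-\ell_1\mu'+\tfrac1{12}(5\ell_1^2-3\ell_2)\mu .$$
Theorem B now gives the following.

- For every $k\ge2$, $f$ is of type $S_k$ if and only if $\operatorname{ord}\mu=k+1$ and $c''(0)\ne0$. For odd $k$, the sign is that of $\mu^{(k+1)}a''c''$ at $0$.
- For every $k\ge4$, $f$ is of type $C_k$ if and only if $\operatorname{ord}\mu=k$ and $c''(0)=0\ne c'''(0)$. For odd $k$, the sign is that of $\mu^{(k)}a''c'''$ at $0$.
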